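\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\title[Generalized Schur partition functions and MLDE]{Generalized Schur partition functions and modular linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F03, 14F40, 33C70, 81T60}
\keywords{Schur index, Modular linear differential equations, Elliptic arrangements, Twisted periods}

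\begin{document}

\begin{abstract}
We show that the generalized Schur partition function of every Lagrangian 4d $\mathcal N=2$ SCFT satisfies a monic modular linear differential equation whose order is independent of the parameter $\alpha$ and whose coefficients are polynomials in $\alpha$. This proves a conjecture of Deb for these theories and, at $\alpha=1$, the conjecture of Beem and Rastelli for their Schur indices. The order of any such equation exceeds the rank of the gauge group. For $SU(N)$ with $2N$ flavors we obtain an equation, not necessarily monic, of order at most $\lfloor (N+1)^2/4\rfloor$.
\end{abstract}

\maketitle

\section{Introduction}

A four-dimensional $\mc N=2$ superconformal field theory (SCFT) is called \emph{Lagrangian} if it is the gauge theory attached to a compact semisimple group $G$ and a quaternionic representation $R$ with vanishing beta function. Its Schur index is the integral of an elliptic function $F$ over a maximal torus of $G$. Deb and Razamat \cite{DR} replaced $F$ by a complex power $F^\alpha$ and called the result the \emph{generalized Schur partition function}. For instance, for $SU(2)$ with four flavors, the values $\alpha=h^\vee/6$ give the characters of the simple affine vertex algebras of the Deligne series at level $-h^\vee/6-1$, which were determined by Arakawa and Kawasetsu \cite{AK}. Thus one gauge theory accounts for the Schur indices of several non-Lagrangian theories.

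Beem and Rastelli \cite{BR} conjectured that every Schur index satisfies a monic \emph{modular linear differential equation} (MLDE). Such equations are known to exist for the characters of quasi-lisse vertex operator algebras (\cite{AK}, see also \cite{AEL}), and many Schur indices have been evaluated in closed form (see e.g.\ \cite{PP}). However, for general $\alpha$ the generalized Schur partition function has non-integral coefficients and is not a character. Nevertheless, Deb \cite{Deb} conjectured on the basis of examples that it satisfies an MLDE of fixed order, with coefficients depending on $\alpha$. Chandra, Mukhi and Singh \cite{CMS} proved this for $USp(2N)$ with $2N+2$ flavors, by identifying the integral with the contour integrals on the projective line of \cite{MPS}. To our knowledge this is the only infinite family treated so far.

In this paper we prove Deb's conjecture for all Lagrangian theories (Theorem \ref{Th:main}). The equation that we find is monic, has level one, and depends polynomially on $\alpha$, so no value of $\alpha$ is exceptional. The case $\alpha=1$ is the conjecture of Beem and Rastelli for these theories. Moreover, we show that the order is greater than the rank of $G$ (Theorem \ref{Th:lower}), so that the equation of \cite{CMS} has the least possible order. As an application of the method we bound the order for $SU(N)$ with $2N$ flavors (Theorem \ref{Th:SQCD}).

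The Noetherian step of the proof follows \cite{AK}, which builds on Zhu's argument \cite{Z}. There a module of coinvariants is shown to be finitely generated over the ring of modular forms, because the Hamiltonian vector fields on the associated variety have finitely many orbits \cite{ES}. The Noetherian property then forces a monic relation. We apply this last step to coinvariants of the top forms on the complement of an elliptic arrangement. The parameter $\alpha$ is adjoined to the Noetherian ring. The required finiteness comes from the logarithmic de Rham complex and its Gauss--Manin connection (\cite{Del,Katz,KO}).

We note that our method needs the integral formula. It says nothing about theories without a Lagrangian, nor about the quasi-lisse property of the corresponding vertex algebras.

\section{Generalized Schur partition functions}

Write $e(z)=\exp(2\pi iz)$. For $\tau$ in the upper half plane $\HH$, put $q^a=e(a\tau)$ and $(x)_\infty=\prod_{n\ge0}(1-xq^n)$. Let $\eta=q^{1/24}(q)_\infty$ and $\Delta=\eta^{24}$, and let $E_k$ be the normalized Eisenstein series. We use the theta quotients
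\begin{align*}
\varphi(z)&=\theta_1(z)/\eta=2q^{1/12}\sin(\pi z)\,(qe(z))_\infty(qe(-z))_\infty,\\
\psi(z)&=\theta_4(z)/\eta=q^{-1/24}(q^{1/2}e(z))_\infty(q^{1/2}e(-z))_\infty.
\end{align*}

Let $G$ be a compact connected semisimple group of rank $r\ge1$, with maximal torus $T=\ft/\Lambda$ and positive roots $\Phi_+$. Let $du=du_1\wedge\dots\wedge du_r$, where the $u_i$ are the coordinates in a basis of $\Lambda$. Let $R$ be a quaternionic representation of $G$, with weights $\pm w_1,\dots,\pm w_{n_H}$ listed with multiplicity. We assume throughout that the beta function vanishes, that is,
\begin{equation}\label{eq:beta}
\sum_{i=1}^{n_H}w_i(u)^2=2\sum_{\beta\in\Phi_+}\beta(u)^2\qquad(u\in\ft).
\end{equation}
Set
\[
F(\tau,u)=\frac{\prod_{\beta\in\Phi_+}\varphi(\beta(u))^2}{\prod_{i=1}^{n_H}\psi(w_i(u))},
\qquad
\delta(u)=\prod_{\beta\in\Phi_+}4\sin^2(\pi\beta(u)).
\]
For $u\in T$ the product formulas give
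\begin{equation}\label{eq:log}
F=q^{\kappa}\,\delta(u)\exp L(\tau,u),\qquad \kappa=\frac{|\Phi_+|}{6}+\frac{n_H}{24},
\end{equation}
where $L$ is the sum, with the appropriate signs and multiplicities, of the principal logarithms of the factors $1-q^ae(\pm\beta(u))$ and $1-q^ae(\pm w_i(u))$ with $a>0$. The function $L$ is holomorphic near $\HH\times T$. We define $F^\alpha=q^{\kappa\alpha}\delta^\alpha\exp(\alpha L)$.

\begin{Def}
The \emph{normalized generalized Schur partition function} of $(G,R)$ is
\[
Z(\tau,\alpha)=\eta(\tau)^{2r}I(\tau,\alpha),\qquad\text{where}\quad I(\tau,\alpha)=\int_TF(\tau,u)^\alpha\,du .
\]
\end{Def}

By H\"older's inequality, $Z$ is holomorphic for $\tau\in\HH$ and $\re\alpha>-\epsilon$, where $\epsilon=1/(2|\Phi_+|)$. The series of \cite{DR} is
\[
\widehat Z(q,\alpha)=q^{c(\alpha)/24}\,Z(\tau,\alpha)\Big/\int_T\delta^\alpha\,du,
\qquad c(\alpha)=-2r-24\kappa\alpha .
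\]
In particular $\widehat Z(q,1)$ is the Schur index, and $c(1)=-2\dim G-n_H$ is the central charge of the vertex algebra attached to the theory in \cite{BLL}.

\begin{Rem}
For $SU(2)$ with four flavors, $F=\varphi(2u)^2/\psi(u)^8$ and
\[
\widehat Z=1+\frac{2(6\alpha+1)(5\alpha-1)}{\alpha+1}\,q+\cdots.
\]
The coefficient of $q$ is Deligne's formula for $\dim\mathfrak g$ with $h^\vee=6\alpha$.
\end{Rem}

\section{The elliptic arrangement of a gauge theory}

Fix an even integer $\ell\ge4$ such that $\delta(a)\neq0$ for some $a\in\ell^{-1}\Lambda$. Let $Y=\Gamma(\ell)\backslash\HH$, let $X$ be its smooth compactification, and let $C=X\setminus Y$. Let $\lambda$ be the Hodge bundle on $X$. We trivialize it over $\HH$ in the usual way. Then the global sections of $\lambda^k$ are the modular forms of weight $k$, and the Kodaira--Spencer isomorphism $\Omega^1_X(\log C)\cong\lambda^2$ sends $dq/q$ to $1$.

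Let $\mc E\to Y$ be the universal elliptic curve and put $\mc A=\Lambda\otimes\mc E$. Analytically, $\mc A$ is the quotient of $\HH\times\ft_\C$ by the translations of $u$ by $\Lambda+\tau\Lambda$ and by the maps
\begin{equation}\label{eq:action}
\gamma(\tau,u)=\Bigl(\gamma\tau,\frac{u}{c\tau+d}\Bigr),\qquad \gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma(\ell).
\end{equation}
Let $D\subset\mc A$ be the union of the divisors $\{\beta(u)=0\}$ for $\beta\in\Phi_+$ and $\{w_i(u)=\tau/2\}$ for $w_i\ne0$, the equations being read in $\mc E$. Put $U=\mc A\setminus D$. The roots span $\ft^*$, so $D$ supports a relatively ample divisor, and hence $U$ is affine. Formula \eqref{eq:action} also defines an action on $U$ of the group $\Gamma^0(2)\subset SL_2(\Z)$ of matrices with $b$ even.

\begin{Lem}\label{Lem:unit}
The function $F^{24}$ is an invertible regular function on the algebraic variety $U$, and it is invariant under $\Gamma^0(2)$.
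\end{Lem}

\begin{proof}
Under $z\mapsto z+m\tau+n$, both $\varphi$ and $\psi$ are multiplied by $\pm q^{-m^2/2}e(-mz)$. Under $\gamma\in\Gamma^0(2)$, both are multiplied by $e\bigl(cz^2/(2(c\tau+d))\bigr)$ times a $24$th root of unity. By \eqref{eq:beta} and its polarization, the exponential factors cancel in $F$. Hence $F^{24}$ is a $\Gamma^0(2)$-invariant meromorphic function on $\mc A$ whose divisor is supported on $D$.

It remains to see that $F^{24}$ is rational. Its divisor is algebraic, and is principal on every fiber of $\mc A\to Y$. By the seesaw theorem there is a rational function $g$ on $\mc A$ whose divisor differs from that of $F^{24}$ by a combination of fibers. So $F^{24}/g$ is the pullback of a meromorphic function $h$ on $Y$. Now restrict to the torsion section $u=a$, with $a$ as in the choice of $\ell$. This section does not meet $D$. On it $g$ is a nonzero rational function, and so is $F^{24}$, being a product of powers of Siegel functions. Therefore $h$ is rational.
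\end{proof}

We call a connected component of an intersection of the above divisors a \emph{flat}. There are finitely many flats, and the stratification that they define is locally constant over $Y$. Indeed, write a given point as $(\tau_0,x+y\tau_0)$ with $x,y\in\ft$, and put $v=u-x-y\tau$. In the coordinates $(\tau,v)$, every branch of $D$ through this point has an equation $\beta(v)=0$ or $w_i(v)=0$. Thus $(\mc A,D)$ is locally the product of a disc and a central hyperplane arrangement.

\begin{Lem}\label{Lem:model}
There are a smooth projective variety $\mc X\supset U$ and a morphism $\pi\colon\mc X\to X$ extending $U\to Y$ with the following properties.
\begin{enumerate}
\item $B=\mc X\setminus U$ is a divisor with simple normal crossings.
\item The inclusion of $U$ in $\mc A$ extends to a morphism $\pi^{-1}(Y)\to\mc A$.
\item $\pi^*\Omega^1_X(\log C)$ is a subbundle of $\Omega^1_{\mc X}(\log B)$.
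\end{enumerate}
\end{Lem}

\begin{proof}
Blow up the flats of relative dimension $0$, then the strict transforms of the flats of relative dimension $1$, and so on. In the above coordinates the resulting variety $\mc A'$ is the product of a disc and the maximal wonderful model \cite{DP} of a hyperplane arrangement. Hence the preimage of $D$ has simple normal crossings, and $d\tau$ is part of a local basis of logarithmic forms.

Take a projective closure of $\mc A'$ that maps to $X$. Choose a log resolution $\mc X$ of this closure and of the complement of $U$ in it which is an isomorphism over the simple normal crossing locus \cite[Theorem 10.45]{Kol}. Then $\pi^{-1}(Y)=\mc A'$, which gives (1), (2), and (3) over $Y$. Let $t$ be a local parameter at a cusp. Near a point above this cusp, $t$ is a unit times a nonconstant monomial in the equations of the branches of $B$. So $dt/t$ has a nonzero residue there, and (3) follows.
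\end{proof}

\section{Finiteness of twisted coinvariants}

In this section $\alpha$ is an indeterminate of weight $0$. Set
\[
A=\C[\alpha,E_4,E_6],\qquad d_\alpha=d+\alpha\,\frac{dF}{F}\wedge{}.
\]
By Lemma \ref{Lem:unit}, $dF/F$ is a closed algebraic form on $U$ with logarithmic poles along $B$. Consider the $\mc O(Y)[\alpha]$-module
\[
H=\Gamma(U,\Omega^r_{U/Y})[\alpha]\big/d_\alpha\Gamma(U,\Omega^{r-1}_{U/Y})[\alpha].
\]
It is the module of coinvariants of the relative top forms under the vertical vector fields, acting by Lie derivatives twisted by $F^\alpha$. It carries the Gauss--Manin connection
\begin{equation}\label{eq:GM}
\nabla[\omega]=[d_\alpha\tilde\omega]\in\Omega^1_Y\otimes H,
\end{equation}
where $\tilde\omega$ is any absolute $r$-form on $U$ that lifts $\omega$, and $\Omega^{r+1}_U$ is identified with $\Omega^1_Y\otimes\Omega^r_{U/Y}$.

The Serre derivation $\vartheta_k=q\frac{d}{dq}-\frac{k}{12}E_2$ defines a connection on $\lambda^k$ with logarithmic poles along $C$, and $\vartheta_{12}\Delta=0$. Put $H_k=H\otimes_{\mc O(Y)}\Gamma(Y,\lambda^k)$. The tensor product connection, followed by the Kodaira--Spencer isomorphism, is a $\C[\alpha]$-linear operator
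\[
\partial\colon H_k\longrightarrow H_{k+2}.
\]
It commutes with multiplication by $\Delta$, which is invertible on $\bigoplus_kH_k$. By \eqref{eq:action}, the form $du$ is a global section of $\Omega^r_{\mc A/Y}\otimes\lambda^{-r}$. Let $s\in H_{-r}$ be its class.

\begin{Pro}\label{Pro:key}
The $A$-submodule of $\bigoplus_kH_k$ generated by $s,\partial s,\partial^2s,\dots$ is finitely generated.
\end{Pro}

\begin{proof}
Let $K^p$ be the $p$-th exterior power of $\Omega^1_{\mc X}(\log B)/\pi^*\Omega^1_X(\log C)$, tensored with $\C[\alpha]$. By Lemma \ref{Lem:model} (3) we have an exact sequence of complexes with differential $d_\alpha$,
\[
0\to\pi^*\Omega^1_X(\log C)\otimes K^{\bullet-1}\to\Omega^\bullet_{\mc X}(\log B)[\alpha]\to K^\bullet\to0 .
\]
Put $\mc H=R^r\pi_*K^\bullet$. The differential of $K^\bullet$ is linear over $\pi^{-1}\mc O_X[\alpha]$, and $\pi$ is projective. Hence the spectral sequence $R^j\pi_*K^p\Rightarrow R^{p+j}\pi_*K^\bullet$ shows that $\mc H$ is a coherent sheaf on $X\times\mathbb A^1$.

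The connecting homomorphism is a $\C[\alpha]$-linear connection
\[
\mc H\longrightarrow\Omega^1_X(\log C)\otimes\mc H
\]
(\cite{KO}, \cite{Katz}). Since $U$ is affine, restriction to $U$ gives a map $\Gamma(Y,\mc H)\to H$. This map is horizontal, because \eqref{eq:GM} is the connecting homomorphism of the same sequence on $U$. Therefore
\[
M=\bigoplus_{k\ge0}\Gamma(X,\mc H\otimes\lambda^k)
\]
has an operator $\partial$ of degree $2$, and restriction is an $A$-linear map $\rho\colon M\to\bigoplus_kH_k$ that commutes with $\partial$.

The forms $E_4^3$ and $E_6^2$ have no common zero on $X$. They define a finite map $X\to\mathbb P^1$ under which $\mc O(1)$ pulls back to $\lambda^{12}$. Apply Serre's finiteness theorem on $\mathbb P^1\times\mathbb A^1$ to the direct images of $\mc H\otimes\lambda^i$ for $0\le i<12$. It follows that $M$ is finitely generated over $\C[\alpha,E_4^3,E_6^2]$, and hence over $A$.

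By Lemma \ref{Lem:model} (2), $du$ is a section of $K^r\otimes\lambda^{-r}$ on $\pi^{-1}(Y)$. As $K^r$ is the last term of the complex, it defines a section of $\mc H\otimes\lambda^{-r}$ on $Y$ that restricts to $s$. The open set $Y$ is the locus $\Delta\ne0$. So for large $\nu$ the product of this section with $\Delta^\nu$ extends to $X$, and $\Delta^\nu s\in\rho(M)$. Thus every $\partial^js$ lies in the finitely generated module $\Delta^{-\nu}\rho(M)$. The assertion follows because $A$ is Noetherian.
\end{proof}

By Proposition \ref{Pro:key}, some $\partial^ns$ is an $A$-linear combination of the preceding derivatives. Taking homogeneous components, we obtain the following.

\begin{Lem}\label{Lem:relation}
There are $n\ge1$ and elements $P_j\in A$ of weight $2n-2j$ such that
\[
\partial^ns+\sum_{j=0}^{n-1}P_j\,\partial^js=0 .
\]
\end{Lem}

\section{Modular linear differential equations}

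Write $\vartheta_k^j=\vartheta_{k+2j-2}\circ\dots\circ\vartheta_k$. The aim of this section is the following result.

\begin{Th}\label{Th:main}
Let $(G,R)$ satisfy \eqref{eq:beta}. There are $n\ge1$ and elements $P_j\in\C[\alpha,E_4,E_6]$ of weight $2n-2j$ such that
\begin{equation}\label{eq:main}
\vartheta_0^nZ+\sum_{j=0}^{n-1}P_j\,\vartheta_0^jZ=0
\end{equation}
for all $\tau\in\HH$ and all $\alpha$ with $\re\alpha>-\epsilon$.
\end{Th}

To pass from Lemma \ref{Lem:relation} to \eqref{eq:main} we integrate over $T$. Let $\omega$ be a section of $\Omega^r_{U/Y}\otimes\lambda^k$ with coefficients in $\C[\alpha]$. Its pullback to $\HH\times\ft_\C$ has the form $g\,du$, where $g$ is a polynomial in $\alpha$ whose coefficients are $\Lambda$-periodic meromorphic functions with poles of bounded order along $D$. We put
\[
\Per(\omega)=\int_TgF^\alpha\,du ,
\]
and we identify two functions of $(\tau,\alpha)$ if they agree when $\re\alpha$ is sufficiently large.

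\begin{Lem}\label{Lem:period}
The map $\Per$ is well defined on $H_k$, and it is linear over $\C[\alpha]$ and over the weakly holomorphic modular forms for $\Gamma(\ell)$. For $m\in H_k$ we have
\[
\Per(\partial m)=\vartheta_k\Per(m).
\]
\end{Lem}

\begin{proof}
The divisors $w_i(u)=\tau/2$ do not meet $\HH\times T$, so near $\HH\times T$ the set $D$ is given by $\delta=0$. Hence the coefficients of any algebraic form on $U$ become holomorphic near $\HH\times T$ after multiplication by a power of $\delta$. By \eqref{eq:log}, their products with $F^\alpha$ extend by zero to $C^1$ functions on $\HH\times T$ once $\re\alpha$ is large.

It follows that the integral converges and that we may differentiate under the integral sign. Moreover, for a relative $(r-1)$-form $\xi$, Stokes' theorem gives $\Per(d_\alpha\xi)=\int_Td_u(F^\alpha\xi)=0$. This proves the first assertion.

For the last assertion, the Leibniz rule reduces us to $k=0$. Write a lift of $\omega=g\,du$ as $\tilde\omega=g\,du+d\tau\wedge\xi$. Then
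\[
F^\alpha d_\alpha\tilde\omega=d(F^\alpha\tilde\omega)=d\tau\wedge\Bigl(\frac{\partial(F^\alpha g)}{\partial\tau}\,du-d_u(F^\alpha\xi)\Bigr).
\]
The second term in the bracket integrates to zero over $T$. Since $dq/q=2\pi i\,d\tau$, we get $\Per(\partial[\omega])=q\frac{d}{dq}\Per(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
We have $\Per(s)=I$, and so $\Per(\partial^js)=\vartheta^j_{-r}I$ by Lemma \ref{Lem:period}. Since $\vartheta_r\eta^{2r}=0$, we have $\eta^{2r}\vartheta_{-r}^jI=\vartheta_0^jZ$. Applying $\eta^{2r}\Per$ to Lemma \ref{Lem:relation} gives \eqref{eq:main} for large $\re\alpha$. The left side of \eqref{eq:main} is holomorphic in $\alpha$ for $\re\alpha>-\epsilon$, so it vanishes there.
\end{proof}

Setting $\alpha=1$, we get the following.

\begin{Cor}
The normalized Schur index $q^{-c(1)/24}\widehat Z(q,1)$ of every Lagrangian $\mc N=2$ SCFT satisfies a monic MLDE of weight $0$ for $SL_2(\Z)$.
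\end{Cor}

\begin{Rem}
Equation \eqref{eq:main} amounts to linear relations, with coefficients in $\C[\alpha]$, among finitely many coefficients of $\widehat Z$ at a time. These relations persist under meromorphic continuation in $\alpha$. So the same equation holds, as an identity of formal series, at every negative value of $\alpha$ at which the coefficients of $\widehat Z$ are regular.
\end{Rem}

\section{A lower bound for the order}

Let $M_k(\Gamma)$ denote the space of modular forms of weight $k$ for a subgroup $\Gamma\subset SL_2(\Z)$ of finite index. We now consider equations that need not be monic:
\begin{equation}\label{eq:general}
\sum_{j=0}^nP_j\,\vartheta_0^jZ=0,\qquad P_j\in\C[\alpha]\otimes M_{k+2n-2j}(\Gamma),\quad P_n\neq0 .
\end{equation}

\begin{Th}\label{Th:lower}
If \eqref{eq:general} holds identically in $\alpha$, then $n\ge r+1$.
\end{Th}

Call a holomorphic function on $\HH$ \emph{moderate} if it is bounded by a constant times a power of $(1+|\tau|^2)/\im\tau$. Moderate functions form a ring. This ring is stable under the slash action of $SL_2(\Z)$ in any integral weight and, by Cauchy's estimate, under differentiation. The next lemma is a form of the valence formula.

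\begin{Lem}\label{Lem:valence}
Let $\Gamma\subset\Gamma(12)$ have finite index, and let $f\ne0$ be moderate. If $f|_k\gamma$ is a constant multiple of $f$ for every $\gamma\in\Gamma$, then $k\ge0$.
\end{Lem}

\begin{proof}
At a cusp of width $w$, the transform of $f$ is an exponential times a function of period $w$. Being moderate, it has the form $q^h(c+O(q^{1/w}))$ with $c\ne0$ and $\re h\ge0$. The form $d\log(f^{12}/\Delta^k)$ descends to a meromorphic differential on the compactified curve. Its residues are nonnegative integers at the points of $\Gamma\backslash\HH$, and its residue at the above cusp is $w(12h-k)$. The residues sum to zero, and taking real parts gives $k\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:lower}]
We may assume that $\Gamma\subset\Gamma(12)$, and we work in the disc $|\alpha|<\epsilon$. The function $I$ satisfies \eqref{eq:general} with $\vartheta_{-r}^j$ in place of $\vartheta_0^j$. By modularity, so does $I_\gamma=I|_{-r}\gamma$ for every $\gamma\in\Gamma$.

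Choose $\gamma_1,\dots,\gamma_m\in\Gamma$, with $m$ maximal, such that the Wronskian $W(\tau,\alpha)$ of $I_{\gamma_1},\dots,I_{\gamma_m}$ with respect to $\tau$ is not identically zero. Then $1\le m\le n$. By maximality, every $I_\gamma$ is a linear combination of the $I_{\gamma_i}$ whose coefficients are meromorphic functions of $\alpha$ alone. Hence
\[
W|_{k'}\gamma=\chi_\gamma(\alpha)W\quad(\gamma\in\Gamma),\qquad k'=m(m-1)-mr,
\]
with $\chi_\gamma$ meromorphic. Let $f(\tau)$ be the first nonzero Taylor coefficient of $W$ at $\alpha=0$. Comparing orders of vanishing in $\alpha$, we see that $\chi_\gamma$ is regular at $0$ and that $f|_{k'}\gamma=\chi_\gamma(0)f$.

The Taylor coefficients of $I$ at $\alpha=0$ are
\[
\frac1{j!}\int_T\bigl(2\pi i\kappa\tau+\log\delta+L\bigr)^j\,du .
\]
Every power of $\log\delta$ is integrable. Also $|L|\le \mathrm{const}/\im\tau$ on $\HH\times T$, because $-\sum_{a\ge1}\log(1-\exp(-at))\le\pi^2/(6t)$ for $t>0$. So these coefficients are moderate, and therefore $f$ is moderate. Lemma \ref{Lem:valence} gives $k'\ge0$, that is, $m\ge r+1$.
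\end{proof}

\section{The equations for superconformal QCD}

The order in Theorem \ref{Th:main} comes from the Noetherian property and is not explicit. In this section we give an explicit bound, for equations of the form \eqref{eq:general}, in the case of $SU(N)$ with $2N$ flavors.

\begin{Th}\label{Th:SQCD}
Let $G=SU(N)$ with $N\ge2$, and let $R$ be the sum of $2N$ copies of $\C^N\oplus(\C^N)^*$. Then $Z$ satisfies an equation \eqref{eq:general} for $\Gamma^0(2)$ of order at most $\lfloor(N+1)^2/4\rfloor$, whose coefficients do not all vanish at any value of $\alpha$.
\end{Th}

We begin with an arbitrary pair $(G,R)$. Let $U_\tau$ be the fiber of $U$ at $\tau$. For $\alpha\in\C$, let $\mc L_\alpha$ be the local system of $d_\alpha$-horizontal functions on $U_\tau$. It is pulled back from $\C^\times$ by $F^{24}$. Let $\Sigma$ be a finite group acting on $\Lambda$ and preserving $F$. Then $\Sigma$ acts on $H^r(U_\tau,\mc L_\alpha)$, and it has the character $\det\colon\Sigma\to\{\pm1\}$.

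\begin{Pro}\label{Pro:bound}
Suppose that the multiplicity of $\det$ in $H^r(U_\tau,\mc L_\alpha)$ is at most $n$ for all $\tau\in\HH$ and $\alpha\notin\Q$. Then $Z$ satisfies an equation \eqref{eq:general} for $\Gamma^0(2)$ of order at most $n$, whose coefficients do not all vanish at any value of $\alpha$.
\end{Pro}

\begin{proof}
Put $s_j=(E_4/E_6)^j\partial^js$. This is a section of $H_{-r}$ over an affine open set $Y'\subset Y$ on which $E_4E_6\ne0$ and $\lambda$ is trivial. The action of $\Sigma$ commutes with $\partial$, so each $s_j$ transforms by $\det$. We claim that $s_0,\dots,s_n$ are linearly dependent over the field $\mathbb K=\C(Y)(\alpha)$.

Suppose not. The $\mc O(Y')[\alpha]$-module $H_{-r}|_{Y'}$ is an increasing union of countably many finitely generated submodules containing $s_0,\dots,s_n$. For each of these submodules, the $s_j$ remain independent in its fibers over a dense open subset of $Y'\times\mathbb A^1$. Choose a point $(\tau,\alpha)$ in all these open sets with $\alpha\notin\Q$. Then the $s_j$ are independent in the fiber of $H_{-r}$ at this point.

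By right exactness, that fiber is the $r$-th algebraic de Rham cohomology of $(U_\tau,d_\alpha)$. The connection $d_\alpha$ is regular, so this cohomology is $H^r(U_\tau,\mc L_\alpha)$ by Deligne's comparison theorem \cite[II.6.2]{Del}. This contradicts the hypothesis, and the claim is proved.

Let $m\le n$ be minimal such that $s_m+\sum_{j<m}c_js_j=0$ in $H_{-r}\otimes\mathbb K$ for some $c_j\in\mathbb K$. The $c_j$ are unique. By Lemma \ref{Lem:unit}, the group $\Gamma^0(2)$ acts on $H_{-r}\otimes\mathbb K$ and fixes every $s_j$, so it fixes every $c_j$. Clearing denominators, we find $P_j\in\C[\alpha]\otimes M_{k+2m-2j}(\Gamma^0(2))$ with $P_m\ne0$ such that $\sum_jP_j\partial^js$ is killed by a nonzero element of $\mc O(Y)[\alpha]$. Its period is therefore zero. As in the proof of Theorem \ref{Th:main}, this gives $\sum_jP_j\vartheta_0^jZ=0$. Finally, divide the $P_j$ by their greatest common divisor in $\C[\alpha]$.
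\end{proof}

From now on $(G,R)$ is as in Theorem \ref{Th:SQCD}. Thus $r=N-1$ and
\[
F=\prod_{i<j}\varphi(u_i-u_j)^2\prod_{i=1}^N\psi(u_i)^{-2N},\qquad u_1+\dots+u_N=0 .
\]
Let $E=\C/(\Z+\tau\Z)$ and $p=\tau/2\in E$. Then $U_\tau$ is the space of $N$-tuples of distinct points of $E\setminus\{p\}$ with sum zero. We take $\Sigma=S_N\times\{\pm1\}$.

The following lemma is proved by the usual nonresonance argument for arrangements.

\begin{Lem}[{cf.\ \cite{ESV}}]\label{Lem:vanish}
If $\alpha\notin\Q$, then $H^i(U_\tau,\mc L_\alpha)=0$ for $i\ne r$.
\end{Lem}

\begin{proof}
Let $x$ be a point of the fiber $\mc A_\tau$ outside $U_\tau$. In linear coordinates $v$ centered at $x$, the function $F$ is a unit times a product $F_0$ of powers of linear forms. We construct a linear action of $\C^\times$ that rescales each of these forms and multiplies $F_0$ by $t^b$ with $b\ne0$.

Suppose first that exactly $m\ge2$ of the $x_i$ are equal to some point other than $p$. We dilate the corresponding $v_i$ about their mean, and $b=m(m-1)$. Otherwise exactly $m\ge1$ of the $x_i$ are equal to $p$, and the others are distinct. We then dilate the corresponding $v_i$ about $0$. If $m<N$, we keep the sum zero by adjusting one of the remaining coordinates, none of which occurs in $F_0$. Here $b=m(m-1)-2Nm\neq0$.

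The action of the unit circle is a homotopy from the identity of the local complement to itself. On cohomology with coefficients in $\mc L_\alpha$, it shows that the identity equals multiplication by the monodromy $e(\pm b\alpha)\neq1$. So the local complement has no cohomology.

Hence $j_!\mc L_\alpha=Rj_*\mc L_\alpha$ for the inclusion $j\colon U_\tau\to\mc A_\tau$, and $H^i(U_\tau,\mc L_\alpha)=H^i_c(U_\tau,\mc L_\alpha)$. As $U_\tau$ is smooth and affine of dimension $r$, the left side vanishes for $i>r$ and the right side vanishes for $i<r$.
\end{proof}

\begin{Lem}\label{Lem:euler}
Let $\varepsilon_N=1$ for even $N$ and $\varepsilon_N=0$ for odd $N$. Then
\[
\chi(U_\tau)=(-1)^{N-1}N!\Bigl(\frac{N(N+1)}2-\varepsilon_N\Bigr).
\]
\end{Lem}

\begin{proof}
Put $u_0=p$. For a set partition $\mc P$ of $\{0,\dots,N\}$, let $\mc A_{\mc P}\subset\mc A_\tau$ be the locus where $u_i$ is constant on each block. M\"obius inversion gives
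\[
\chi(U_\tau)=\sum_{\mc P}\chi(\mc A_{\mc P})\prod_{J\in\mc P}(-1)^{|J|-1}(|J|-1)!\,.
\]
If $\mc P$ has at least three blocks, then $\mc A_{\mc P}$ is a disjoint union of translates of an abelian variety of positive dimension, and it contributes nothing. If $\mc P$ has two blocks, and the block not containing $0$ has $m$ elements, then $\mc A_{\mc P}$ consists of $m^2$ points. These partitions contribute
\[
(-1)^{N-1}\sum_{m=1}^N\binom Nm(m-1)!\,(N-m)!\,m^2=(-1)^{N-1}N!\,\frac{N(N+1)}2 .
\]
For the partition with one block, $\mc A_{\mc P}$ is a point if $Np=0$ and is empty otherwise. It contributes $(-1)^NN!\,\varepsilon_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:SQCD}]
Let $\alpha\notin\Q$. An element $\gamma\in\Sigma$ acts trivially on the stalks of $\mc L_\alpha$ at its fixed points. By Lemma \ref{Lem:vanish} and the Lefschetz formula for automorphisms of finite order,
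\[
\tr\bigl(\gamma\mid H^r(U_\tau,\mc L_\alpha)\bigr)=(-1)^r\chi(U_\tau^\gamma).
\]
So the multiplicity of $\det$ is
\begin{equation}\label{eq:mult}
\frac1{2\cdot N!}\sum_{\gamma\in\Sigma}(-1)^r\det(\gamma)\,\chi(U_\tau^\gamma).
\end{equation}
The group $S_N$ acts freely. By Lemma \ref{Lem:euler}, its elements contribute $\frac12\bigl(N(N+1)/2-\varepsilon_N\bigr)$ to \eqref{eq:mult}.

Now let $\gamma=-\sigma$ with $\sigma\in S_N$, and suppose that $\gamma$ fixes some $u\in U_\tau$. The $u_i$ are distinct, so $\sigma^2=1$. The $u_i$ with $\sigma(i)=i$ form a subset of $E[2]\setminus\{p\}$ with sum zero, and the only such subsets are $\emptyset$ and $\{0\}$. Hence $\sigma$ is a product of $k=\lfloor N/2\rfloor$ disjoint transpositions.

There are $N!/(2^kk!)$ such $\sigma$. For each of them $(-1)^r\det\gamma=(-1)^k$, and
\[
U_\tau^\gamma\cong\{z\in(E\setminus E[2])^k\mid z_a\ne\pm z_b\text{ for }a\ne b\}.
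\]
Choosing the points one at a time, we find
\[
\chi(U_\tau^\gamma)=(-4)(-6)\cdots(-2k-2)=(-2)^k(k+1)!\,.
\]
These elements therefore contribute $(k+1)/2$. Altogether, \eqref{eq:mult} equals
\[
\frac12\Bigl(\frac{N(N+1)}2-\varepsilon_N+\Bigl\lfloor\frac N2\Bigr\rfloor+1\Bigr)=\Bigl\lfloor\frac{(N+1)^2}4\Bigr\rfloor ,
\]
and Proposition \ref{Pro:bound} completes the proof.
\end{proof}

\begin{Rem}
By Theorems \ref{Th:lower} and \ref{Th:SQCD}, the least order of an equation \eqref{eq:general} for $SU(N)$ with $2N$ flavors lies between $N$ and $\lfloor(N+1)^2/4\rfloor$. For $N=2$ both bounds equal $2$, which is the order of the equation used in \cite{AK} for the Deligne series. For $N\ge3$ we have not proved that the upper bound is attained, or that the equation can be taken monic without raising its order.
\end{Rem}

\begin{Rem}
For $USp(2N)$ with $2N+2$ flavors, the Weyl group acts freely on
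\[
U_\tau=\{z\in(E\setminus E[2])^N\mid z_a\ne\pm z_b\text{ for }a\ne b\},
\]
and the quotient has Euler characteristic $(-1)^N(N+1)$. This agrees with the order $N+1$ found in \cite{CMS}. Theorem \ref{Th:lower} shows that no Lagrangian theory of rank $N$ admits an equation of smaller order that holds for all $\alpha$.
\end{Rem}

\end{document}
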